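# Superposition of Density Matrix Walkers in Monte Carlo Simulations: Guaranteed Accuracy for the Frustrated Heisenberg Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Green Function Monte Carlo (GFMC) guided by a Density Matrix Renormalization Group (DMRG) wavefunction controls the sign problem at the price of a bias of unknown size. We give a different combination of the two techniques, for which every error is bounded. The walkers are wavefunctions of one half of the lattice, drawn from the DMRG density matrix. They are not branched, but superposed with random phases. For any reflection positive hamiltonian we prove that $r$ such walkers give an energy at least as good as the exact energy of the system whose bonds across the mirror line are weakened by a factor $1-2/r$.

The result applies to the spin-$\frac12$ square lattice $J_1$–$J_2$ antiferromagnet for $0\le J_2\le J_1/2$, including the maximally frustrated endpoint. The total groundstate energy of $N$ spins is obtained to accuracy $\varepsilon$ in time $2^{N/2}\,\mathrm{poly}(N,1/\varepsilon)$. Up to the polynomial this is the square root of the cost of exact diagonalization. No assumption is made on a gap, on the entanglement, on a mixing time or on the quality of the DMRG wavefunction. Spin and dimer correlations follow from pure estimators at the same exponential cost.

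PACS numbers: 75.40.Mg, 75.10.Jm, 02.70.Lq

## I. Introduction

The DMRG [1] and GFMC fail for different reasons when they are applied to a frustrated magnet in two dimensions. The first needs a basis that grows exponentially with the width of the lattice. The second produces weights of both signs, whose average disappears in the noise. Du Croo de Jongh, van Leeuwen and van Saarloos [2] showed how a DMRG wavefunction can be evaluated fast enough to guide the simulation. They stabilized the signs by Stochastic Reconfiguration [3], an extension of the lattice fixed node method [4], and improved considerably on the DMRG energies of the $J_1$–$J_2$ model.

Three systematic errors remain in that approach, as its authors point out. The reconfiguration preserves only a few averages. The correlations come from mixed estimators. Finally, the simulation inherits the support and the symmetry of its guide, so that two DMRG paths led to two different dimer patterns at $J_2=J_1/2$. Our aim is a combination of the two techniques in which the error can be made as small as desired, at a cost known in advance.

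The method has since been developed in several directions. Wouters et al. [5] and Clark and Changlani [6] used matrix product states as walkers. Qin [7] and Lin et al. [8] took two-dimensional tensor networks as guides. These schemes, and the neural wavefunctions of Chen and Heyl [9], reach large lattices with very low energies, but they give no bound on the distance to the exact answer. Wang et al. [10] obtain certified bounds by semidefinite programming, but the width of the resulting interval is known only after the calculation.

A prescribed high accuracy has so far required exact diagonalization, with time and memory $2^N$ up to polynomial factors [11]. It has been carried to 40 spins for this model by Richter and Schulenburg [12], and to 50 spins in the benchmarks of Wietek and Läuchli [13]. The recent subexponential algorithms of Guo et al. [14] allow an error proportional to $N$. They leave open whether the Hilbert space scaling can be beaten at high precision without a gap.

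We use the reflection positivity of the model for $J_2\le J_1/2$. This property has long been known [15–17], and Zhang and Paul [18] recently derived constraints on the phase diagram from it. The work closest to ours is that of Xue, Cheng and Ippoliti [19]. They represent a mirror symmetric bilayer by quantum trajectories of one layer, and they note that this gives a quadratic saving provided the sampling overhead is controlled. Their variance bound presupposes samples from a distribution over complete histories. We know of no bound on the cost of generating those samples.

The idea of the present paper is to avoid the selection of histories altogether. Since the walkers are vectors, they can be added, and we let each walker receive a small admixture of another one. Algebraically this is a random tensor train projection of the space of histories, a tool from numerical linear algebra [20–22]. The guarantees in those works ask for a rank proportional to the number of tensor indices, here the total number of moves. We derive an inequality for the logarithm of the weight in which the number of walkers needed does not depend on the length of the run.

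The main result is as follows. Take an $L\times W$ lattice with $L$ even, $N=LW$, $J_1=1$ and $0\le J_2\le\frac12$, and let $0<\varepsilon\le1$.

> *A single run with $\lceil 9W/\varepsilon\rceil$ walkers, each a vector of length $2^{N/2}$, gives the total groundstate energy with mean absolute error at most $\varepsilon$. It takes $O(2^{N/2}N^4W/\varepsilon^3)$ arithmetic operations.*

We know of no earlier classical algorithm for this model that is proven to reach this accuracy with this exponent. The cost is still exponential. The paper is analytical, and no simulations are reported.

We first bring the hamiltonian and the DMRG wavefunction into matrix form. Then we define the simulation and bound its fluctuations. The results for the energy and for the correlations follow, and we end with a discussion of the scope of the method.

## II. The Hamiltonian

We consider spins $\frac12$ with

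$$
\mathcal H=J_1\sum_{(i,j)}\mathbf S_i\cdot\mathbf S_j+J_2\sum_{[i,j]}\mathbf S_i\cdot\mathbf S_j , \tag{1}
$$

where $(i,j)$ and $[i,j]$ denote nearest and next nearest neighbors. We set $J_1=1$ and take open boundaries, as in Ref. [2]. Periodic boundaries change only the numerical constants.

Draw a mirror line between the two central columns. Call the spins of these columns $\mathbf s_y$ on the left and $\mathbf s'_y$ on the right. The bonds that cross the line can be grouped as [15–18]

$$
J_2\sum_{y=1}^{W-1}(\mathbf s_y+\mathbf s_{y+1})\cdot(\mathbf s'_y+\mathbf s'_{y+1})+\sum_{y=1}^{W}(1-n_yJ_2)\,\mathbf s_y\cdot\mathbf s'_y . \tag{2}
$$

Here $n_y\le2$ is the number of neighbors of site $y$ in its own column. All coefficients are nonnegative for $0\le J_2\le\frac12$.

Rotate the spins of the right half by $\pi$ about the spin $y$ axis. Each spin component then turns into minus its complex conjugate. Label the right sites by their mirror images. A wavefunction is now a $D\times D$ matrix $C_{RR'}$, with $D=2^{N/2}$, where $R$ and $R'$ are the configurations of the two halves. An operator $M_1\otimes\overline{M_2}$ acts as $C\mapsto M_1CM_2^\dagger$. So the hamiltonian is the member $\theta=1$ of the family

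$$
\mathcal H_\theta C=H_lC+CH_l-\theta\sum_{a=1}^{p}\mathcal B_aC,\qquad \mathcal B_aC=Q_aCQ_a . \tag{3}
$$

The matrix $H_l$ contains the bonds within the left half. The $p<6W$ hermitian matrices $Q_a$ are the components of $\sqrt{J_2}\,(\mathbf s_y+\mathbf s_{y+1})$ and of $\sqrt{1-n_yJ_2}\;\mathbf s_y$. The parameter $\theta$ scales the bonds across the mirror. It enters only the analysis, since the simulation always runs at $\theta=1$.

The inner product of wavefunctions is $\langle A,C\rangle=\operatorname{Tr}A^\dagger C$, with norm $\|C\|_2$. Operator norms carry no subscript. We define

$$
b=\sum_a\|Q_a\|^2\le\tfrac32W,\qquad h=2\|H_l\|+2b\le4N . \tag{4}
$$

The first bound follows from $b=\frac34W+\frac32J_2(W-1)$. For the second, the left half has at most $N$ bonds of each type, so $\|H_l\|\le\frac98N$, and $W\le N/2$.

Let $E_0(\theta)$ be the lowest eigenvalue of $\mathcal H_\theta$, and $E_0=E_0(1)$. Since $\|\mathcal B_a\|=\|Q_a\|^2$,

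$$
|E_0(\theta)-E_0(\theta')|\le b\,|\theta-\theta'| . \tag{5}
$$

The error estimates below use only the form (3). We call a matrix *positive* when it is positive semidefinite. If $A$ and $C$ are positive, then $\langle A,C\rangle\ge0$, and $MCM^\dagger$ is positive for every $M$.

## III. Extracting walkers from the DMRG wavefunction

Let the DMRG path run through the left half first, and let $\Phi$ be the normalized wavefunction obtained with $m$ states. As a matrix it has rank at most $m$.

The first step is to replace $\Phi$ by a positive matrix, by the argument of Kennedy, Lieb and Shastry [23]. Write the singular value decomposition $\Phi=U\Sigma V^\dagger$, with singular values $\sigma_\alpha$. Put $G_l=U\Sigma U^\dagger$ and $G_r=V\Sigma V^\dagger$. Both are normalized. The terms with $H_l$ contribute $\operatorname{Tr}H_l(G_l^2+G_r^2)$ to the energy of $\Phi$. For a mirror term we have

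$$
\langle\Phi,\mathcal B_a\Phi\rangle=\sum_{\alpha\alpha'}\sigma_\alpha\sigma_{\alpha'}(U^\dagger Q_aU)_{\alpha\alpha'}(V^\dagger Q_aV)_{\alpha'\alpha}
\le\tfrac12\langle G_l,\mathcal B_aG_l\rangle+\tfrac12\langle G_r,\mathcal B_aG_r\rangle .
$$

So the mean of the energies of $G_l$ and $G_r$ does not exceed the DMRG energy. After reflecting $\Phi$ if necessary, we may assume that $G=G_l$ has the lower energy. Then

$$
G=\sum_{\alpha=1}^m\sqrt{\lambda_\alpha}\,|\alpha\rangle\langle\alpha|,\qquad E_G\equiv\langle G,\mathcal HG\rangle\le E_{\rm DMRG}, \tag{6}
$$

where $\lambda_\alpha$ and $|\alpha\rangle$ are the eigenvalues and eigenvectors of the density matrix of the left half.

The second step protects against a poor guide. We start the projection from

$$
C_0=\tfrac12\left(G+D^{-1/2}\,\mathbb 1\right),\qquad\|C_0\|_2\le1 . \tag{7}
$$

A positive matrix $P$ with $\|P\|_2=1$ has $\operatorname{Tr}P\ge1$. Therefore

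$$
\langle C_0,P\rangle\ge\tfrac12\langle G,P\rangle+\tfrac12D^{-1/2}, \tag{8}
$$

and the two terms cannot cancel. If no DMRG wavefunction is available, one takes $G=D^{-1/2}\mathbb 1$.

The last step is to draw $r\ge4$ walkers

$$
|v_j\rangle=\frac1{\sqrt{2r}}\left(\sum_\alpha\lambda_\alpha^{1/4}g_{j\alpha}|\alpha\rangle+D^{-1/4}\sum_Rg_{jR}|R\rangle\right), \tag{9}
$$

where the $g$ are independent standard complex Gaussian variables. Each walker has covariance $C_0/r$. At every stage the population represents the positive matrix

$$
\hat C=\sum_{j=1}^r|v_j\rangle\langle v_j| , \tag{10}
$$

which is never stored. The components $\langle R|\alpha\rangle$ follow from the matrix recursion of Ref. [2], so the preparation costs $O\big(m(m+r)D\big)$ operations. Without a guide it costs $O(rD)$. We leave the optional DMRG preparation out of the operation counts below.

## IV. Green Function Monte Carlo with superposed walkers

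Choose a time step $\tau\le1/(8h)$. Put $K=1-\tau H_l$ and $\mathcal KC=KCK$. As Green function we take

$$
\mathcal G_\theta=\mathcal K\,(1+\theta\tau\mathcal B_1)\cdots(1+\theta\tau\mathcal B_p)\,(1+\theta\tau\mathcal B_p)\cdots(1+\theta\tau\mathcal B_1)\,\mathcal K , \tag{11}
$$

for $0\le\theta\le2$. Every factor is self-adjoint and maps positive matrices to positive matrices. The symmetric order makes $\mathcal G_\theta$ self-adjoint too.

We first bound the time step error. Splitting $\mathcal K$ into a left and a right multiplication, (11) is a product of factors $1+\tau\mathcal X_i$ with

$$
\sum_i\mathcal X_i=-2\mathcal H_\theta,\qquad \tau\sum_i\|\mathcal X_i\|\le t\equiv2\tau h\le\tfrac14 .
$$

Expansion of the product gives $\mathcal G_\theta=1+\mathcal Z$, with

$$
\|\mathcal Z\|\le e^t-1\le1.14\,t,\qquad\|\mathcal Z+2\tau\mathcal H_\theta\|\le e^t-1-t\le0.55\,t^2 .
$$

The series for the logarithm gives $\|\ln(1+\mathcal Z)-\mathcal Z\|\le\|\mathcal Z\|^2/(2-2\|\mathcal Z\|)\le0.91\,t^2$. Adding the two errors we find

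$$
\mathcal G_\theta=e^{-2\tau\tilde{\mathcal H}_\theta},\qquad\|\tilde{\mathcal H}_\theta-\mathcal H_\theta\|\le\eta\equiv3\tau h^2 , \tag{12}
$$

with $\tilde{\mathcal H}_\theta$ self-adjoint.

Next we show, in the manner of Lieb [24], that $\tilde{\mathcal H}_\theta$ has a positive groundstate. The map $\mathcal G_\theta$ commutes with $C\mapsto C^\dagger$, so its largest eigenvalue has a hermitian eigenvector. Split it into positive and negative parts, $P=P_+-P_-$. The matrix $|P|=P_++P_-$ has the same norm, and

$$
\langle|P|,\mathcal G_\theta|P|\rangle-\langle P,\mathcal G_\theta P\rangle=4\langle P_+,\mathcal G_\theta P_-\rangle\ge0 .
$$

Hence $|P|$ is also a groundstate. Let $\gamma_\theta$ be the squared norm of the projection of $C_0$ on the groundstate space of $\tilde{\mathcal H}_\theta$. By (8),

$$
\gamma_\theta\ge\frac1{4D}. \tag{13}
$$

If $G$ has an overlap of order one with the positive groundstate, then $\gamma_\theta$ is of order one.

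After $n$ steps, corresponding to a projection time $\beta=2n\tau$, we define

$$
\Psi_\theta=\theta\,\mathcal G_\theta^{\,n}C_0 . \tag{14}
$$

The prefactor $\theta$ will account for the noise in (9). Note that $\Psi_\theta$ is a polynomial in $\theta$ whose coefficients are positive matrices. The spectral decomposition and (12) give

$$
\theta\,\gamma_\theta\,e^{-\beta[E_0(\theta)+\eta]}\le\langle C_0,\Psi_\theta\rangle\le\theta\,e^{-\beta[E_0(\theta)-\eta]} . \tag{15}
$$

The simulation goes through the factors of $\mathcal G_1^{\,n}$ one at a time.

* For a factor $\mathcal K$, every walker is replaced by $K|v_j\rangle$.
* For a factor $1+\tau\mathcal B_a$, we draw one shift $s$ uniformly from $\{0,\dots,r-1\}$ and $r$ independent phases $\zeta_j$ uniformly from the unit circle. All walkers are then replaced simultaneously according to

$$
|v_j\rangle\;\to\;|v_j\rangle+\sqrt\tau\,\zeta_j\,Q_a|v_{j+s}\rangle , \tag{16}
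$$

with indices taken modulo $r$.

There is no branching and no acceptance step. One may rescale all walkers by a common factor, provided that this factor is recorded. A product with $H_l$ costs $O(ND)$ operations and a product with $Q_a$ costs $O(D)$. The whole run therefore takes

$$
O(n\,r\,N\,2^{N/2})\ \text{operations and}\ O(r\,2^{N/2})\ \text{memory}. \tag{17}
$$

## V. The fluctuations and their control

The overlap $\langle A,\hat C\rangle$ with a positive matrix $A$ is nonnegative in every run, so there are no signs to cancel. This alone is not enough, because a positive average can be dominated by runs that are never seen. We need a bound on the typical run. Put

$$
\theta_-=1-\frac2r,\qquad\theta_+=1+\frac1r ,
$$

and let $\mathbb E$ denote the average over the random numbers.

We begin with a single move (16), for a given population and any positive $A$. Introduce the vectors

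$$
u_j=A^{1/2}v_j,\qquad z_j=\sqrt\tau\,A^{1/2}Q_av_j ,
$$

and the numbers

$$
x=\sum_j\|u_j\|^2=\langle A,\hat C\rangle,\qquad y=\sum_j\|z_j\|^2=\tau\langle\mathcal B_aA,\hat C\rangle .
$$

After the move the overlap is

$$
X'=\sum_j\|u_j+\zeta_jz_{j+s}\|^2=x+y+2\operatorname{Re}w,\qquad w=\sum_j\zeta_j\langle u_j|z_{j+s}\rangle . \tag{18}
$$

The variable $w$ has three properties. Its distribution is invariant under rotations of the complex plane, because all $\zeta_j$ may be multiplied by a common phase. The Cauchy–Schwarz inequality gives $|w|^2\le xy$. Averaging first over the phases and then over the shift gives

$$
\mathbb E|w|^2=\frac1r\sum_{j,k}|\langle u_j|z_k\rangle|^2\le\frac{xy}r . \tag{19}
$$

The factor $1/r$ comes from the random shift. It is present however unevenly the weight is distributed over the walkers.

The first two moments follow directly:

$$
\mathbb EX'=x+y,\qquad\mathbb EX'^2=(x+y)^2+2\,\mathbb E|w|^2\le(x+\theta_+y)^2 . \tag{20}
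$$

For the logarithm we may assume $xy>0$, since otherwise $w=0$ and (21) below is immediate. Write $S=x+y$. The average over the phase of $w$ is the elementary integral

$$
\int_0^{2\pi}\frac{d\phi}{2\pi}\,\ln\big(S+2|w|\cos\phi\big)=F(|w|^2),\qquad F(q)=\ln\frac{S+\sqrt{S^2-4q}}2 .
$$

The function $F$ is concave on $[0,xy]$, with $F(0)=\ln S$ and $F(xy)=\ln\max(x,y)$. It lies above its chord, so (19) implies

$$
\mathbb E\ln X'\ge\ln S-\frac1r\ln\frac S{\max(x,y)} .
$$

The last logarithm is at most $\min(x,y)/\max(x,y)$, which is at most $2y/S$. Using $\ln(1-q)\le-q$ we arrive at

$$
\mathbb E\ln X'\ge\ln S-\frac{2y}{rS}\ge\ln(x+\theta_-y). \tag{21}
$$

These bounds can be iterated because

$$
x+\theta y=\big\langle(1+\theta\tau\mathcal B_a)A,\ \hat C\big\rangle . \tag{22}
$$

This is again the overlap of the old population with a positive matrix that does not depend on the random numbers. A factor $\mathcal K$ has the same property without any error, with $A$ replaced by $KAK$.

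It remains to treat the initial population (9). Let $\mu_i$ be the eigenvalues of $C_0^{1/2}AC_0^{1/2}$, with sum $\mu=\langle A,C_0\rangle$. The initial overlap is distributed as $X_0=\sum_i\mu_i\Gamma_i/r$. Here the $\Gamma_i$ are independent, and each is a sum of $r$ unit exponential variables. Thus

$$
\mathbb EX_0=\mu,\qquad\mathbb EX_0^2=\mu^2+\frac1r\sum_i\mu_i^2\le(\theta_+\mu)^2 .
$$

Concavity of the logarithm, together with $\mathbb E(r/\Gamma_1)=r/(r-1)$, gives

$$
\mathbb E\ln X_0\ge\ln\mu+\mathbb E\ln(\Gamma_1/r)\ge\ln\mu-\ln\mathbb E(r/\Gamma_1)\ge\ln(\theta_-\mu).
$$

We now average over the last move of the run, then over the one before, and so on down to the initial population. Each time we use (20) or (21) together with (22). For the final population and every positive $A$ the outcome is

$$
\mathbb E\langle A,\hat C\rangle=\langle A,\Psi_1\rangle , \tag{23}
$$

$$
\mathbb E\langle A,\hat C\rangle^2\le\langle A,\Psi_{\theta_+}\rangle^2 , \tag{24}
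$$

$$
\mathbb E\ln\langle A,\hat C\rangle\ge\ln\langle A,\Psi_{\theta_-}\rangle . \tag{25}
$$

We use the convention $\ln0=-\infty$. Equation (23) says that the population is unbiased for every $r$. Equations (24) and (25) bound the whole effect of the noise by a change of order $1/r$ in the mirror bonds.

## VI. Results for the energy

We estimate the energy from the growth of the population,

$$
\hat E=-\frac1\beta\ln\sum_{j=1}^r\langle v_j|C_0|v_j\rangle=-\frac1\beta\ln\langle C_0,\hat C\rangle . \tag{26}
$$

From here on $\gamma=\min(\gamma_1,\gamma_{\theta_-})$, so that $\gamma\ge1/(4D)$.

### A. The full lattice

Jensen's inequality with (23) and (15) gives a lower bound on $\mathbb E\hat E$. Inequality (25) with (15) and $\theta_-\ge\frac12$ gives an upper bound. Together they read

$$
E_0-\eta\ \le\ \mathbb E\hat E\ \le\ E_0\!\left(1-\frac2r\right)+\eta+\frac{\ln(2/\gamma)}\beta , \tag{27}
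$$

where the first term on the right is $E_0(\theta)$ at $\theta=\theta_-$. For small time steps and long runs, the average estimate thus lies between the exact energy and that of the lattice with weakened mirror bonds.

To bound the error of a single run, put $Y=\beta(\hat E-E_0+\eta)$. By (23) and (15), $\mathbb Ee^{-Y}\le1$. The negative part of $Y$ is at most $e^{-Y-1}$, and hence $\mathbb E|Y|\le\mathbb EY+2/e$. From (27) and (5),

$$
\mathbb EY\le\beta\left(\frac{2b}r+2\eta\right)+\ln\frac2\gamma .
$$

Since $|\hat E-E_0|\le\eta+|Y|/\beta$, we obtain

$$
\boxed{\ \mathbb E\,|\hat E-E_0|\ \le\ \frac{2b}r+9\tau h^2+\frac{2+\ln(1/\gamma)}\beta\ } \tag{28}
$$

for every hamiltonian of the form (3). The three terms are due to the finite population, the time step and the finite projection time.

For the $J_1$–$J_2$ model and $0<\varepsilon\le1$ we choose

$$
r=\left\lceil\frac{9W}\varepsilon\right\rceil,\qquad\tau=\frac\varepsilon{432N^2},\qquad n=\left\lceil\frac{3\,[2+\ln(4D)]}{2\tau\varepsilon}\right\rceil . \tag{29}
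$$

By (4) and (13), each term in (28) is then at most $\varepsilon/3$. As $n=O(N^3/\varepsilon^2)$, the count (17) becomes

$$
O\!\left(2^{N/2}N^4W/\varepsilon^3\right)\ \text{operations and}\ O\!\left(2^{N/2}W/\varepsilon\right)\ \text{memory}. \tag{30}
$$

This proves the result stated in the Introduction. By Markov's inequality a run has error at most $4\varepsilon$ with probability at least $\frac34$. The median of independent runs makes the failure probability exponentially small in their number.

The corresponding guarantee for the Lanczos method [11] is $O(2^NN^{5/2}\varepsilon^{-1/2})$ operations on vectors of length $2^N$. To illustrate the storage, take an $8\times8$ lattice with $r=1000$. The population term in (28) is then below $4\times10^{-4}$ per site. The walkers contain $4.3\times10^{12}$ amplitudes, against $1.8\times10^{19}$ for one wavefunction of the whole lattice. Symmetries are not used in either count.

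The DMRG wavefunction enters (28) only through $\gamma$. A guide with an overlap of order one shortens the required projection time from $O(N/\varepsilon)$ to $O(1/\varepsilon)$. A guide of the wrong symmetry can lose this gain, but (30) still holds.

The term $2b/r$ cannot in general be improved by more than a factor 2. For $D=1$ the bound (19) is an equality. Expanding $F$ then gives $\mathbb E\ln X'=\ln x+(1-1/r)\,y/x+O(\tau^2)$, so the bias tends to $b/r$ as $\tau\to0$ and $\beta\to\infty$.

### B. A truncated basis

When $2^{N/2}$ amplitudes are too many, the DMRG also supplies a smaller space. Keep its $m$ block states for the first $N/2-k$ sites of the path, and all configurations of the remaining $k$ sites of the left half. Call this space $\mathcal V_k$. Its dimension is at most $m2^k$. Because the DMRG bases are nested, $\mathcal V_k$ grows with $k$ and contains the vectors $|\alpha\rangle$ of (6).

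Restrict the rows and columns of $C$ to $\mathcal V_k$. The restricted hamiltonian has the form (3), with $H_l$ and $Q_a$ replaced by their projections, and $b$ and $h$ do not increase. Its lowest eigenvalue $E^{(k)}$ satisfies

$$
E_{\rm DMRG}\ge E^{(0)}\ge E^{(1)}\ge\cdots\ge E^{(N/2)}=E_0 . \tag{31}
$$

The bound (28) holds with $D$ replaced by $\dim\mathcal V_k$ and $E_0$ by $E^{(k)}$. Each projected bond is an $m\times m$ matrix times an operator on at most two spins. Hence $E^{(k)}$ is found to accuracy $\varepsilon$ in $O(m^22^kN^4W/\varepsilon^3)$ operations, although the superblock with $2k$ free sites has dimension up to $m^24^k$. This gives a variational sequence from the DMRG energy to the exact one, with the factor $4^k$ reduced to $2^k$ at every stage.

## VII. Results for the correlations

The population represents the state $\Psi=\Psi_1$. We first show that its energy is low. The function $Z(t)=\langle C_0,e^{-t\tilde{\mathcal H}_1}C_0\rangle$ has a convex logarithm, and $Z(0)\le1$. The expectation of $\tilde{\mathcal H}_1$ in $\Psi$ equals $-(\ln Z)'(2\beta)$, which by convexity is at most $-\ln Z(2\beta)/(2\beta)$. With (12) and $Z(2\beta)\ge\gamma e^{-2\beta(E_0+\eta)}$ we get

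$$
\frac{\langle\Psi,\mathcal H\Psi\rangle}{\|\Psi\|_2^2}\le E_0+2\eta+\frac{\ln(1/\gamma)}{2\beta}. \tag{32}
$$

For $\tau$ and $n$ as in (29) this is at most $E_0+\varepsilon$. If the finite lattice has a gap $\Delta>\varepsilon$ above its groundstate space, the weight of $\Psi$ outside that space is at most $\varepsilon/\Delta$. Expectations of operators of unit norm then differ from those in a true groundstate by at most $2\sqrt{\varepsilon/\Delta}$. The gap is needed only for this interpretation. The statistical bounds that follow do not involve it.

### A. The variance

From (5), (12) and (14),

$$
\|\Psi_2\|_2^2\le e^\Lambda\|\Psi\|_2^2,\qquad\Lambda\equiv\ln(4/\gamma)+2\beta(b+2\eta)>1 . \tag{33}
$$

For the choice (29), $\Lambda=O(NW/\varepsilon)$. In this section we enlarge the population to $r\ge3\Lambda$.

We will meet random variables $X\ge0$ with

$$
\mathbb EX=f(1),\qquad\mathbb EX^2\le f(\theta_+)^2,
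$$

where $f$ is a polynomial with nonnegative coefficients. Suppose that $f(1)=cT$ and $f(2)\le e^\Lambda T$, for some scale $T$ and $0<c\le1$. (If $f(1)=0$, then $X=0$.) Hölder's inequality gives $f(2^q)\le f(1)^{1-q}f(2)^q$ for $0\le q\le1$. Since $\log_2\theta_+\le3/(2r)$,

$$
\frac{\operatorname{Var}X}{(\mathbb EX)^2}\le\left(\frac{e^\Lambda}c\right)^{3/r}-1 . \tag{34}
$$

Apply $e^q-1\le qe^q$ with $q=3(\Lambda-\ln c)/r$, and note that $e^q\le e/c$. As $c(\Lambda-\ln c)$ increases on $(0,1]$, we find

$$
\operatorname{Var}X\le\frac{3e}r\,c\,(\Lambda-\ln c)\,T^2\le\frac{9\Lambda}r\,T^2 . \tag{35}
$$

### B. The mixed estimator

For positive $A$ take $X=\langle A,\hat C\rangle$, $f(\theta)=\langle A,\Psi_\theta\rangle$ and $T=\|A\|_2\|\Psi\|_2$. The conditions above hold by (23), (24) and (33). A hermitian $A$ is the difference of two orthogonal positive matrices, so (35) gives

$$
\operatorname{Var}\langle A,\hat C\rangle\le\frac{18\Lambda}r\,\|A\|_2^2\,\|\Psi\|_2^2 . \tag{36}
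$$

The usual mixed estimator of the energy is $E_G+\langle A,\hat C\rangle/\langle G,\hat C\rangle$ with $A=(\mathcal H-E_G)G$. For this $A$, $\|A\|_2^2$ is the energy variance of the guide. The noise in the numerator therefore vanishes as the DMRG wavefunction becomes exact, just as in conventional guided GFMC.

### C. Pure estimators

For the correlations we run two independent populations $\hat C$ and $\hat C'$. For any operator $M$ on the left half define

$$
X_M=\langle\hat C',M\hat CM^\dagger\rangle=\sum_{j,k}|\langle v'_j|M|v_k\rangle|^2 . \tag{37}
$$

Apply (23) and (24) first to $\hat C$, with $A=M^\dagger\hat C'M$ held fixed, and then to $\hat C'$. This shows that $X_M$ is of the type considered in Sec. VII A, with

$$
f(\theta)=\langle\Psi_\theta,M\Psi_\theta M^\dagger\rangle,\qquad T=\|M\|^2\|\Psi\|_2^2 .
$$

The ratio $\mathbb EX_M/\mathbb EX_{\mathbb 1}$ is the correlation in $\Psi$ between $M$ and its time reversed mirror image. Taking for $M$ a spin component or a bond energy gives the long distance spin and dimer correlations. By (34) these are obtained with a small *relative* error, and a small value $c$ of the correlation raises the required $r$ only in proportion to $\ln(1/c)$.

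A general product of a left and a right operator is $\mathcal OC=M_1CM_2^\dagger$. We take $\|M_1\|,\|M_2\|\le1$ and use the estimator

$$
\hat O=\frac{\langle\hat C',M_1\hat CM_2^\dagger\rangle}{\langle\hat C',\hat C\rangle}=\frac1{4X_{\mathbb 1}}\sum_{k=0}^3i^k\,X_{M_1+i^kM_2}. \tag{38}
$$

The numerator and denominator of the first fraction have the means $\langle\Psi,\mathcal O\Psi\rangle$ and $\|\Psi\|_2^2$. Put $\kappa=\sqrt{\Lambda/r}$. By (35) their standard deviations are at most $12\kappa\|\Psi\|_2^2$ and $3\kappa\|\Psi\|_2^2$. By Chebyshev's inequality both stay within three times these bounds with probability at least $\frac79$. In that event, for $\kappa\le\frac1{18}$,

$$
\left|\hat O-\frac{\langle\Psi,\mathcal O\Psi\rangle}{\|\Psi\|_2^2}\right|\le\frac{45\kappa}{1-9\kappa}\le90\sqrt{\frac\Lambda r}. \tag{39}
$$

For operators on a few spins the measurement costs $O(r^2D)$ operations. An accuracy $\varepsilon'$ thus takes a total time $2^{N/2}\,\mathrm{poly}(N,1/\varepsilon,1/\varepsilon')$. The bond correlations and the asymmetries $\Delta_x$ and $\Delta_y$ of Ref. [2] are sums of a few such products. They need neither forward walking nor an extrapolation in the error of the guide.

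## VIII. Discussion

For $J_2\le J_1/2$ we have bounded each of the three systematic errors listed in the Introduction. The move (16) preserves all averages, by (23), and a finite population costs at most $3J_1W/r$ in the total energy. The correlations come from pure estimators. The bounds hold for every DMRG path and every basis size.

The price is that a walker is a vector and no longer a single configuration. The exact version doubles the number of spins that can be treated with vectors of a given length, but it remains exponential. The $10\times10$ lattice of Ref. [2] would need walkers of length $2^{50}$, so in practice it calls for the truncated version of Sec. VI B. We have not optimized the polynomial factor in (30). Nor do we decide here between the dimer and the plaquette pattern.

Since only the form (3) was used, (28) also holds for the checkerboard antiferromagnet [16] and for two copies of any Heisenberg magnet joined by antiferromagnetic rungs. It turns the quadratic saving proposed in Ref. [19] into a guarantee for such hamiltonians. For the class as a whole the exponent will be hard to lower. If all $Q_a$ vanish, (3) describes two uncoupled copies of an arbitrary system of $N/2$ spins. A smaller exponent would then beat exact diagonalization at high precision for all local hamiltonians, which is the question left open in Ref. [14].

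For $J_2>J_1/2$ some coefficients in the second sum of (2) are negative. One can define the corresponding $Q_a$ with their absolute values and carry a second population $\tilde v_j$. It uses the same random numbers, except that $\zeta_j$ changes sign in the moves for those terms. Then $\sum_j|v_j\rangle\langle\tilde v_j|$ is unbiased for the true hamiltonian. Each population separately simulates a hamiltonian of the form (3), which differs from the true one by at most $\frac32W(2J_2-J_1)$ in norm. A sign problem thus returns, caused only by the bonds on the mirror line. We have no guarantee like (30) in that regime.
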